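\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\U{{\mathcal U}}
\def\Q{{\mathcal R}}
\def\ep{\varepsilon}

\begin{document}

\title{On spreading decompositions and superreflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in a Banach space $X$ of nontrivial type the failure of superreflexivity always comes from a complemented structure resembling one of James' spaces $J_p$. If $X$ is not superreflexive, then

i) some ultrapower of $X$ has a complemented subspace with an equal sign additive Schauder decomposition, and

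ii) there is $1<p<\infty$ such that the formal identity $J_r\to J_s$ factors through an ultrapower of $X$ whenever $r<p<s$.

James' characterization of superreflexivity corresponds to $r=1$ and $s=\infty$. One cannot take $r=s$, and both statements fail for general $X$. The method also shows that a nonreflexive space of finite degree of nonreflexivity, for instance a quasi-reflexive one, contains uniformly complemented copies of $\ell_1^n$, $\ell_2^n$ or $\ell_\infty^n$.
\end{abstract}
\maketitle

\section{Introduction}

A norm on $c_{00}$ is called {\em equal sign additive} (ESA) if it is unchanged when a zero coordinate is inserted and does not increase when two adjacent coordinates are replaced by their sum. The basic examples are the norms of James' spaces $J_p$, $1\le p\le\infty$,
$$\|a\|_{J_p}=\sup\Big\{\Big\|\Big(\sum_{i\in I_l}a_i\Big)_{l=1}^L\Big\|_{\ell_p}:\ I_1<\dots<I_L\ \text{intervals}\Big\}.$$
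Thus $J_1=\ell_1$, $J_\infty$ is isomorphic to $c_0$, and $J_2$ is the classical quasi-reflexive space with its boundedly complete basis. ESA bases were introduced by Brunel and Sucheston \cite{BS}. Freeman, Odell, Sar\i\ and Zheng \cite{FOSZ} showed that every space with a conditional spreading basis behaves much like $J_2$. Answering a question of Rosenthal, they found in each such space a complemented subspace with an unconditional basis. Argyros, Motakis and Sar\i\ \cite{AMS} then found in it a complemented subspace with a basis equivalent to an ESA basis. Here we assume no basis at all. We ask to what extent a complemented structure of James' kind is forced by the failure of superreflexivity alone.

Two classical theorems bear on this. By James \cite{J1}, $X$ is not superreflexive if and only if the formal identities $J_1^n\to J_\infty^n$ between the $n$-dimensional sections factor uniformly through $X$. This involves only the two extreme exponents. By Brunel and Sucheston \cite{BS}, some ESA norm is then finitely representable in $X$. This says nothing about projections. The question is of most interest when $X$ has nontrivial type, that is, when $X$ does not contain $\ell_1^n$'s uniformly. Nonreflexive spaces of this kind were constructed by James \cite{J2} and by Pisier and Xu \cite{PX}. Each Pisier--Xu space has an exponent $p$ such that it lies between $J_r$ and $J_s$ whenever $r<p<s$.

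Our main result, Theorem \ref{main}, shows that this feature of the examples is a general law. {\em If $X$ has nontrivial type and is not superreflexive, then some ultrapower of $X$ has a complemented subspace with an ESA decomposition, and there is $1<p<\infty$ such that $J_r\to J_s$ factors through an ultrapower of $X$ for all $r<p<s$.} It may be compared with the theorems of Krivine \cite{K} and Maurey and Pisier \cite{MP}, with $J_p$ in the role of $\ell_p$. The factorization, however, is through the whole space and not through a subspace. So vectors in $X$ and functionals in $X^*$ have to satisfy upper estimates with conjugate exponents, which the Hahn--Banach theorem does not provide. In this respect it is closer to the theorem that spaces of nontrivial type contain uniformly complemented $\ell_2^n$'s \cite{FT,P1}.

In Section 2 we study ESA norms on vector valued sequences and show that each of them has such an exponent $p$. We use vector valued forms of the unconditionality and averaging arguments of \cite{FOSZ}, together with a dilation index in the spirit of Boyd and Krivine.

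In Section 3 we find these norms in the higher duals. Put $\Q(X)=X^{**}/X$ and say that $X$ has {\em finite degree} if $\Q^k(X)=\{0\}$ for some $k$. Davis, Johnson and Lindenstrauss \cite{DJL} proved that spaces of nontrivial type have finite degree. It is known that the various copies of $X^{**}$ in the higher duals give ESA sequences. See Perrott \cite{Pe}, Bellenot \cite{Be}, who treats quasi-reflexive spaces in detail, and \cite{N} for a recent use. Our point is that for the last nonreflexive space $Y$ among the $\Q^k(X)$, these copies fill up the higher duals of $Y$. The resulting ESA decomposition is therefore locally complemented, first in $Y$ and then in $X$.

Section 4 contains the main theorem and its consequences. We obtain a local answer to Rosenthal's question which needs no basis: {\em every nonreflexive space of finite degree contains uniformly complemented $\ell_p^n$'s for some $p\in\{1,2,\infty\}$.} For spaces with an unconditional basis this conclusion is due to Tzafriri \cite{T}, and for general spaces it is false \cite{P2}. Using the recent preprint \cite{OAI}, we also extend the finite dimensional factorization to all non-superreflexive spaces with the approximation property. No other result depends on that preprint. The estimate we obtain for the functionals is optimal only up to a factor $m^{o(1)}$, and we do not know whether this factor can be removed (Problem \ref{problem}).

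All spaces are real. We use freely that $X$ is superreflexive if and only if all its ultrapowers are reflexive, that type and cotype constants pass to ultrapowers and biduals, and that nontrivial type implies finite cotype.

\section{Equal sign additive decompositions}

Let $R\ne\{0\}$ be a Banach space and let $c_{00}(R)$ be the space of finitely supported sequences in $R$. A norm on $c_{00}(R)$ is ESA if it is unchanged by inserting zeros and does not increase under {\em merging}, that is, when two adjacent coordinates are replaced by their sum. We write $Z_N$ for the subspace of vectors supported on $\{1,\dots,N\}$. If the copies of $R$ form a Schauder decomposition of the completion $Z$, we say that $Z$ has an {\em ESA decomposition}.

A {\em James system} of length $n$ in a normed space $X$ consists of $x_1,\dots,x_n\in X$ and $f_1,\dots,f_n\in X^*$ with $f_i(x_k)=1$ for $i\le k$ and $f_i(x_k)=0$ for $i>k$. Put $x_0=0$ and $f_{n+1}=0$. For $m\in\N$ let
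$$\alpha_m=\max\Big\|\sum_{l=1}^{m'}(x_{t_{2l}}-x_{t_{2l-1}})\Big\|,\qquad
\beta_m=\max\Big\|\sum_{l=1}^{m'}(f_{s_{2l-1}}-f_{s_{2l}})\Big\|,$$
where the maxima are over $m'\le m$, $0\le t_1<\dots<t_{2m'}\le n$ and $1\le s_1<\dots<s_{2m'}\le n+1$. Applying $\sum_{l\le m}(f_{2l}-f_{2l+1})$ to $\sum_{l\le m}(x_{2l}-x_{2l-1})$ gives
\begin{equation}\label{product}
\alpha_m\beta_m\ge m\qquad\text{for }2m\le n.
\end{equation}
The main result of this section is that an ESA norm always comes close to equality here.

\begin{thm}\label{exponent}
For every ESA norm on $c_{00}(R)$ there are $\theta\in[0,1]$ and constants $(C_\ep)_{\ep>0}$ with the following property. For every $n$, some $Z_N$ has a James system of length $n$ such that
\begin{equation}\label{estimates}
\alpha_m\le 4m^{\theta}\quad\text{and}\quad \beta_m\le C_\ep m^{1-\theta+\ep}\qquad\text{for all }m\in\N,\ \ep>0.
\end{equation}
\end{thm}

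For the proof we define a second norm on $c_{00}(R)$ by
$$|(y_1,y_2,\dots)|=\|(y_1,-y_1,y_2,-y_2,\dots)\|.$$
Let $D_m$ be the operator which repeats each coordinate $m$ times. Let $S_m$ be the operator which splits $\N$ into consecutive intervals of length $m$ and sums the coordinates in each of them. For an interval $I$ write $z(I)=\sum_{i\in I}z_i$.

\begin{lem}\label{second norm}
Let $w,z\in c_{00}(R)$.
\begin{enumerate}
\item[a)] $|w|$ is unchanged by inserting zeros, and does not increase if some coordinates are replaced by zero.
\item[b)] If $I_1<\dots<I_L$ are intervals, then $|(z(I_l))_{l=1}^L|\le2\|z\|$.
\item[c)] $|D_mS_mw|\le 2m|w|$ for all $m$.
\end{enumerate}
\end{lem}

\begin{proof}
a) The first assertion is clear. For the second, merge the pair $w_i,-w_i$.

b) Put $w_l=z(I_l)$, and let $c_0,\dots,c_L$ be the sums of $z$ over the possibly empty gaps before, between and after the intervals. The vectors
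$$(c_0,w_1,0,c_1,w_2,0,\dots,c_L)\quad\text{and}\quad(c_0,0,w_1,c_1,0,w_2,\dots,c_L)$$
come from $z$ by merging and inserting zeros. So each has norm at most $\|z\|$, and their difference has norm $|(w_l)|$.

c) We have $D_mS_mw=\sum_{c=0}^{m-1}w^{(c)}$, where $w^{(c)}$ is obtained by shifting $w$ cyclically by $c$ inside each interval of length $m$. In $w^{(c)}$ each coordinate has moved either by $c$ or by $c-m$. The coordinates of either kind keep their relative order, so $|w^{(c)}|\le2|w|$ by a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{exponent}]
Let
$$b_m=\inf\{|D_my|:\ y\in c_{00}(R),\ |y|=1\}.$$
By Lemma \ref{second norm}a, $|D_my|$ is nondecreasing in $m$ and $1\le b_m\le m$. Since $D_{mm'}=D_mD_{m'}$ we have $b_{mm'}\ge b_mb_{m'}$. Hence
$$\theta:=\lim_k\tfrac1k\log_2b_{2^k}=\sup_k\tfrac1k\log_2b_{2^k}$$
exists and lies in $[0,1]$. As $(b_m)$ is nondecreasing, there are $c_\ep>0$ such that
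\begin{equation}\label{bm}
b_{2^k}\le2^{k\theta}\quad\text{and}\quad b_m\ge c_\ep m^{\theta-\ep}\qquad\text{for all }k,m\in\N,\ \ep>0.
\end{equation}

Fix $n$. We first find $y\in c_{00}(R)$ with
\begin{equation}\label{slow vector}
|y|=1\quad\text{and}\quad|D_my|\le4m^\theta\quad\text{for all }m\le2^n.
\end{equation}
Let $L=2n^2+n$. By (\ref{bm}) there is $z\neq0$ with $|D_{2^L}z|\le2\cdot2^{L\theta}|z|$. Put
$$u_k=2^{-k(\theta+1/n)}|D_{2^k}z|,\qquad 0\le k\le L.$$
Then $u_{k+1}\ge u_k/4$ and $u_L\le4^{-n}u_0$. Choose $k$ for which $u_k$ is largest. From
$$4^{-(L-k)}u_0\le4^{-(L-k)}u_k\le u_L\le4^{-n}u_0$$
we get $k+n\le L$. Let $y=D_{2^k}z/|D_{2^k}z|$. For $j\le n$ the inequality $u_{k+j}\le u_k$ gives $|D_{2^j}y|\le2\cdot2^{j\theta}$. Now (\ref{slow vector}) follows by taking the least $j$ with $m\le2^j$.

Write $y=(y_1,\dots,y_M)$, and choose a functional $g$ of norm one on $(c_{00}(R),|\cdot|)$ with $g(y)=1$. Let $N=M(n+1)$, and index the coordinates of $Z_N$ by the pairs $(j,t)$, $1\le j\le M$, $0\le t\le n$, in lexicographic order. For $1\le t\le n$ let $x_t$ have the entry $y_j$ at $(j,t)$ and $-y_j$ at $(j,0)$ for each $j$, and zeros elsewhere. For $1\le s\le n$ define
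$$f_s(z)=g\Big(\Big(\sum_{t=s}^nz_{(j,t)}\Big)_{j=1}^M\Big),\qquad z\in Z_N.$$
Then $f_s(x_t)$ is $1$ for $s\le t$ and $0$ otherwise.

If $0\le t_1<\dots<t_{2m}\le n$, then $\sum_{l\le m}(x_{t_{2l}}-x_{t_{2l-1}})$ has the entry $(-1)^iy_j$ at $(j,t_i)$ and zeros elsewhere. Its norm is $|D_my|$, which is at most $4m^\theta$ by (\ref{slow vector}).

Let $1\le s_1<\dots<s_{2m}\le n+1$ and $z\in Z_N$. Let $w$ list, in their natural order, the sums of $z$ over the $Mm$ intervals $\{j\}\times[s_{2l-1},s_{2l})$. By Lemma \ref{second norm},
$$\Big|\sum_{l=1}^m(f_{s_{2l-1}}-f_{s_{2l}})(z)\Big|=|g(S_mw)|\le\frac{|D_mS_mw|}{b_m}\le\frac{2m}{b_m}|w|\le\frac{4m}{b_m}\|z\|.$$
By (\ref{bm}) this gives (\ref{estimates}) with $C_\ep=4/c_\ep$.
\end{proof}

We call $p\in[1,\infty]$ a {\em James exponent} of $X$ if for all $1\le r<p<s\le\infty$ there are operators
$$A_n:J_r^n\to X,\qquad B_n:X\to J_s^n,\qquad\sup_n\|A_n\|\,\|B_n\|<\infty,$$
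such that $B_nA_n$ is the formal identity. When $p=1$ we take $r=1$, and when $p=\infty$ we take $s=\infty$. The passage from (\ref{estimates}) to operators uses the dyadic approximation familiar from the theory of $p$-variation (see for instance \cite{PX}).

\begin{prop}\label{operators}
Let $\theta\in[0,1]$. Suppose $X$ has James systems of every length with $\alpha_m\le Km^\theta$ and $\beta_m\le K_\ep m^{1-\theta+\ep}$ for all $m$ and $\ep>0$, the constants not depending on the length. Then $1/\theta$ is a James exponent of $X$.
\end{prop}

\begin{proof}
Given a system of length $n$, let $Aa=\sum_ka_kx_k$ and $Bx=(f_i(x)-f_{i+1}(x))_{i=1}^n$. Then $BA$ is the identity of $\R^n$. We have $\|A\|\le\alpha_1$ on $J_1^n$ and $\|B\|\le\beta_1$ into $J_\infty^n$. It remains to treat finite $r$ and $s$ with $r\theta<1$ and $s\theta>1$.

For $F\in\R^n$ put $\widehat F=\sum_kF(k)(x_k-x_{k-1})$. If $F$ is the indicator of a union of at most $m$ intervals, then $\|\widehat F\|\le\alpha_m$. Suppose that $\|F\|_\infty\le h$ and that $F$ has at most $m$ intervals of constancy. Writing $F=\int_0^h(1_{\{F>t\}}-1_{\{F<-t\}})\,dt$, we get $\|\widehat F\|\le2h\alpha_m$.

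Let $\|a\|_{J_r}\le1$ and $F(k)=\sum_{i\ge k}a_i$, so that $Aa=\widehat F$ and $\|F\|_\infty\le1$. For $j\ge0$ let $k_1=1$, and let $k_{l+1}$ be the first $k>k_l$ with $|F(k)-F(k_l)|>2^{-j}$, as long as there is one. Let $F_j(k)=F(k_l)$, where $k_l$ is the last of these points not exceeding $k$. Then $\|F-F_j\|_\infty\le2^{-j}$, and $F_j$ has at most $2\cdot2^{jr}$ intervals of constancy. Since $F=F_0+\sum_j(F_{j+1}-F_j)$,
$$\|Aa\|\le2\alpha_2+\sum_{j\ge0}4\cdot2^{-j}K\big(4\cdot2^{(j+1)r}\big)^\theta.$$
This is bounded independently of $n$ because $r\theta<1$.

Now let $\|x\|\le1$, and let $c_l$ be the sums of $Bx$ over intervals $I_1<\dots<I_L$. Thus $c_l=f_{\min I_l}(x)-f_{1+\max I_l}(x)$. A sum of at most $m$ of the $c_l$ has modulus at most $\beta_m$. Separating the signs, we see that the $m$ largest $|c_l|$ add up to at most $2\beta_m$. So the $m$th largest is at most $2K_\ep m^{\ep-\theta}$. Choosing $\ep$ with $s(\theta-\ep)>1$ bounds $\|Bx\|_{J_s}$ independently of $n$.
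\end{proof}

\section{Higher duals}

We write $V\prec X$, with constant $C$, if for all finite dimensional subspaces $E\subseteq V$ and $F\subseteq V^*$ there are operators $u:E\to X$ and $v:F\to X^*$ such that
$$\|u\|\,\|v\|\le C\quad\text{and}\quad(vf)(ux)=f(x)\quad\text{for all }x\in E,\ f\in F.$$
This is the local form of being isomorphic to a complemented subspace. The relation is transitive, and the constants multiply. It carries a James system in $V$ to one in $X$, with $\alpha_m$ and $\beta_m$ increased by a factor at most $C$. If $F$ almost norms $E$ then $u$ is an isomorphic embedding, and similarly for $v$. So cotype passes from $X$ to $V$ and from $X^*$ to $V^*$. If $V$ is finite dimensional, the identity of $V$ factors through $X$ with constant $C$.

\begin{thm}\label{decomposition}
Let $X$ be nonreflexive and of finite degree. Then there are a reflexive space $R\ne\{0\}$ and an ESA norm on $c_{00}(R)$ such that
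\begin{enumerate}
\item[a)] $Z_1=R$ isometrically, and the coordinate projections onto the spaces $Z_N$ have norm one;
\item[b)] $Z_N\prec X$ with a constant independent of $N$.
\end{enumerate}
\end{thm}

For a Banach space $V$ put $V^{[0]}=V$ and $V^{[k+1]}=(V^{[k]})^{**}$. We regard $V^{[0]}\subseteq V^{[1]}\subseteq\cdots$ by means of the canonical embeddings. In the same way $A^{[k]}$ denotes the $k$-fold second adjoint of an operator $A$.

We need two standard facts. The principle of local reflexivity states that for finite dimensional $E\subseteq V^{**}$ and $F\subseteq V^*$ and $\ep>0$, there is $u:E\to V$ with $\|u\|\le1+\ep$ and $f(ux)=x(f)$ on $E\times F$. The local duality of ultrapowers \cite[Theorem 7.3]{H} states that for finite dimensional $E\subseteq V_\U$ and $F\subseteq(V_\U)^*$ and $\ep>0$, there is $v:F\to(V^*)_\U$ with $\|v\|\le1+\ep$ and $(vf)(x)=f(x)$ on $E\times F$.

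\begin{lem}\label{local}
For every $V$, $N$ and ultrafilter $\U$ we have $V^{[N]}\prec V$, $V^{[N]}/V\prec V$ and $V_\U\prec V$, each with constant $3$.
\end{lem}

\begin{proof}
Given $E\subseteq V^{**}$ and $F\subseteq V^{***}$, use local reflexivity first to move $F$ into $V^*$ and then to move $E$ into $V$. This gives $V^{**}\prec V$, and hence $V^{[N]}\prec V$, with any constant greater than $1$.

Let $W=V^{[N]}$. The restriction map $W^*\to V^*$ has a right inverse of norm one, namely the canonical embedding. So there is a projection $P:W^*\to V^\perp=(W/V)^*$ with $\|P\|\le2$. Its adjoint maps $W/V$ into $W^{**}$ and preserves the pairing with $V^\perp$. By local reflexivity, $W/V\prec W$ with any constant greater than $2$. The second assertion follows.

Finally, let $E\subseteq V_\U$ and $F\subseteq(V_\U)^*$, and take $v$ from local duality. Choosing representatives for bases of $E$ and $v(F)$ gives operators $u_i:E\to V$ and $v_i:F\to V^*$. Along $\U$ the maps $u_i$ become almost isometric, $\|v_i\|$ tends to $\|v\|$, and the bilinear forms $f(x)-(v_if)(u_ix)$ tend to zero. For each $f$ in a fixed basis of $F$, extend the functional $u_ix\mapsto f(x)-(v_if)(u_ix)$ to $V$ with the same norm and add it to $v_if$. For suitable $i$ this is an arbitrarily small perturbation of $v_i$, and it makes the pairing exact.
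\end{proof}

For $i\ge1$ let $\iota_i:V^{**}\to V^{[i]}$ be the second adjoint of the inclusion $V\to V^{[i-1]}$. It is an isometry which fixes $V$. Its range is $V^{\perp\perp}$, where $V$ is viewed as a subspace of $V^{[i-1]}$. The next lemma is the known source of ESA sequences in higher duals (see \cite{Pe,Be,N}).

\begin{lem}\label{simplicial}
Let $N\ge1$.
\begin{enumerate}
\item[a)] For $0\le k\le N$ there is a contraction $Q:V^{[N]}\to V^{[N+1]}$ fixing $V$ such that $Q\iota_i=\iota_i$ for $i\le k$ and $Q\iota_i=\iota_{i+1}$ for $k<i\le N$.
\item[b)] For $1\le k\le N$ there is a contraction $Q:V^{[N+1]}\to V^{[N]}$ fixing $V$ such that $Q\iota_i=\iota_i$ for $i\le k$ and $Q\iota_i=\iota_{i-1}$ for $k<i\le N+1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $A:V^{[a]}\to V^{[b]}$ fixes $V$, then $A^{**}$ extends $A$ and $A^{**}\iota_{a+1}=\iota_{b+1}$. So for a) we may take $Q=A^{[N-k]}$, where $A$ is the inclusion $V^{[k]}\to V^{[k+1]}$.

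For b) let $A:V^{[k+1]}\to V^{[k]}$ be the adjoint of the canonical embedding of $(V^{[k-1]})^*$ into its bidual. Let $j:V^{[k-1]}\to V^{[k]}$ be the inclusion. Then $A$ is the identity on $V^{[k]}$, and $Aj^{**}$ is the identity of $V^{[k]}$. Since $\iota_{k+1}=j^{**}\iota_k$, we get $A\iota_{k+1}=\iota_k$. Again take $Q=A^{[N-k]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decomposition}]
Let $Y$ be the last nonreflexive space in the sequence $X,\Q(X),\Q^2(X),\dots$. Then $R=Y^{**}/Y$ is reflexive and nonzero, and $Y\prec X$ by repeated use of Lemma \ref{local}. For $\xi_1,\dots,\xi_N\in R$ with representatives $\tilde\xi_i\in Y^{**}$ put
$$\Phi_N(\xi_1,\dots,\xi_N)=\sum_{i=1}^N\iota_i\tilde\xi_i+Y\in Y^{[N]}/Y,$$
and let $\|(\xi_1,\dots,\xi_N)\|$ be the norm of this coset. It does not depend on the representatives, and it is unchanged by appending zeros. So we have a seminorm on $c_{00}(R)$, and $Z_1=R$. By Lemma \ref{simplicial} it does not increase under inserting zeros or merging. An inserted zero can be removed by merging it with a neighbor, so insertion preserves the seminorm.

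A functional $\varphi\in Y^\perp\subseteq(Y^{[N]})^*$ extends canonically to $Y^{[N+1]}$ with the same norm. The extension vanishes on $Y^{\perp\perp}$, which is the range of $\iota_{N+1}$. Taking the supremum over such $\varphi$ of norm one gives
$$\|(\xi_1,\dots,\xi_N)\|\le\|(\xi_1,\dots,\xi_{N+1})\|.$$
In particular $\max_i\|\xi_i\|\le2\|(\xi_i)\|$. So the seminorm is an ESA norm, a) holds, and each $Z_N$ is reflexive.

We claim that the isometry $\Phi_N:Z_N\to Y^{[N]}/Y$ is onto. This is clear for $N=1$. If it holds for $N$, then $Y^{[N]}/Y$ is reflexive. Hence the quotient map $\pi:Y^{[N]}\to Y^{[N]}/Y$ has the same range as $\pi^{**}$. The kernel of $\pi^{**}$ is $Y^{\perp\perp}$, so
$$Y^{[N+1]}=Y^{[N]}+\iota_{N+1}(Y^{**}).$$
This proves the claim for $N+1$. By Lemma \ref{local} we get $Z_N\prec Y$ with constant $3$, and b) follows.
\end{proof}

The following is due to Davis, Johnson and Lindenstrauss \cite{DJL}. We include a proof, since the tools are at hand.

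\begin{prop}\label{finite degree}
A Banach space of nontrivial type has finite degree.
\end{prop}

\begin{proof}
For $h\in\R^n$ let $T_h^V=\sum_{i\le n}h(i)(\iota_i-\iota_{i+1}):V^{**}\to V^{[n+1]}$. For every operator $A:V\to W$ we have
\begin{equation}\label{natural}
T_h^WA^{**}=A^{[n+1]}T_h^V.
\end{equation}
Starting from the identity of $X$, define operators on $X^{[k]}$ by
$$T(h_1,\dots,h_k)=T^V_{h_k}\,T(h_1,\dots,h_{k-1})^{**},$$
where $V$ is the higher dual of $X$ into which $T(h_1,\dots,h_{k-1})$ maps. For fixed lengths this is linear in each $h_j$. Suppose a term of some $h_j$ is deleted, or is replaced by two adjacent copies of itself. By Lemma \ref{simplicial} and (\ref{natural}), this composes $T(h_1,\dots,h_k)$ on the left with a contraction.

Let $d=(1)\in\R^1$. The operator $T_d^V$ vanishes on $V$, and testing against $V^\perp\subseteq V^{***}$ gives $\|T_d^V\xi\|\ge{\rm dist}(\xi,V)$. So its range is closed and isomorphic to $\Q(V)$. If $A$ has closed range $G\subseteq V$, then (\ref{natural}), applied to the inclusion of $G$, shows that $T_d^VA^{**}$ has closed range isomorphic to $\Q(G)$. By induction, $T(d,\dots,d)$ with $k$ entries has range isomorphic to $\Q^k(X)$.

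Suppose $\Q^k(X)\ne\{0\}$, and fix $\zeta$ with $T(d,\dots,d)\zeta\ne0$. Let $g_n$ consist of $n$ copies of $(1,-1)$, and put $c_n=\|T(g_n,\dots,g_n)\zeta\|$. Then $0<c_n\le(4n)^k\|\zeta\|$, so $c_n\ge(1-2^{-k})c_{n+1}$ for some $n$.

Let $a$ and $b$ consist of $n$ copies of $(1,1,-1,-1)$ and of $(1,-1,-1,1)$, respectively. Both come from $g_{n+1}$ by deleting and repeating terms, while $2g_n$ comes from $a+b$ and from $a-b$ by deleting terms. For $S\subseteq\{1,\dots,k\}$ let $z_S=T(h_1,\dots,h_k)\zeta$, where $h_j=b$ for $j\in S$ and $h_j=a$ otherwise. Then $\|z_S\|\le c_{n+1}$, and for all signs $\ep_j$,
$$\Big\|\sum_S\Big(\prod_{j\in S}\ep_j\Big)z_S\Big\|=\|T(a+\ep_1b,\dots,a+\ep_kb)\zeta\|\ge2^kc_n\ge(2^k-1)c_{n+1}.$$
Discarding the $2^k-k$ terms with $|S|\ne1$, we get $\|\sum_{j\le k}\ep_jz_{\{j\}}\|\ge(k-1)c_{n+1}$. If $X$ has type $t>1$ with constant $C$, then so do the spaces $X^{[N]}$. Hence $k-1\le Ck^{1/t}$, which bounds $k$.
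\end{proof}

\section{Superreflexivity and James exponents}

We can now prove the main result.

\begin{thm}\label{main}
Let $X$ be a Banach space of nontrivial type. The following are equivalent.
\begin{enumerate}
\item[a)] $X$ is not superreflexive.
\item[b)] Some ultrapower of $X$ has a complemented subspace isomorphic to a space with an ESA decomposition.
\item[c)] $X$ has a James exponent.
\item[d)] There is $1<p<\infty$ such that for all $1\le r<p<s<\infty$ and every free ultrafilter $\U$ on $\N$, the formal identity $J_r\to J_s$ factors through $X_\U$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume a). Some ultrapower $X'$ of $X$ is nonreflexive. It has nontrivial type, and hence finite degree by Proposition \ref{finite degree}. Apply Theorem \ref{decomposition} to $X'$. Since $X'\prec X$, we get $Z_N\prec X$ with a constant $C$ independent of $N$. The James systems of Theorem \ref{exponent} can therefore be moved to $X$, and Proposition \ref{operators} gives c).

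To get b), let $Z$ be the completion of $c_{00}(R)$. It has an ESA decomposition by Theorem \ref{decomposition}a. Consider pairs $\gamma=(E,F)$ of finite dimensional subspaces $E\subseteq c_{00}(R)$ and $F\subseteq Z^*$. Each such $E$ lies in some $Z_N$. So there are $u_\gamma:E\to X$ and $v_\gamma:F\to X^*$ which preserve the pairing, with $\|u_\gamma\|\le1$ and $\|v_\gamma\|\le C$. Let $\mathcal V$ be an ultrafilter refining the order filter on these pairs. The formulas
$$uz=(u_\gamma z)_\gamma,\qquad\big(w(x_\gamma)\big)(f)=\lim_{\mathcal V}(v_\gamma f)(x_\gamma)$$
define bounded operators $u:Z\to X_{\mathcal V}$ and $w:X_{\mathcal V}\to Z^{**}$, and $wu$ is the canonical embedding. In particular $Z$ has finite cotype. It remains to show that $Z$ is complemented in $Z^{**}$.

We check that the decomposition is boundedly complete, following \cite[Theorem 2.3c]{FOSZ}. Suppose the initial segments of a sequence $(\xi_i)$ in $R$ have norm at most $1$ but do not converge. Cut the sequence into consecutive blocks $z_1,z_2,\dots$ whose norms do not tend to zero. Let $z'_1,z_2',\dots$ be the vectors $(z_k,-z_k)$, placed one after another. Then $\|z'_k\|\ge\|z_k\|$. Each sum $z'_1+\dots+z'_K$ is a difference of two vectors obtained from an initial segment by inserting zeros, so it has norm at most $2$. Any $z'_k$ can be removed by merging its coordinates. Hence all finite sums $\sum\pm z'_k$ have norm at most $4$, which contradicts finite cotype.

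Let $P_N$ be the coordinate projection onto $Z_N$, and let $z^{**}\in Z^{**}$. As $Z_N$ is reflexive, the vectors $P_N^{**}z^{**}$ are the initial segments of one sequence in $R$. They are bounded by $\|z^{**}\|$, so they converge. The limit defines a projection of $Z^{**}$ onto $Z$, and b) follows.

Assume b), and fix $0\ne\xi\in R$. The vectors with the single entry $\xi$ in position $i$ form a bounded basic sequence in $Z$. This sequence is not weakly null, since summing all the coordinates is a bounded operator into $Z_1$. So $Z$ is not reflexive, and a) holds.

Assume c), and let $p$ be any James exponent of $X$. The map $b\mapsto(b_1,-b_1,\dots,b_n,-b_n)$ from $\ell_r^n$ to $J_r^{2n}$ has norm at most $2$. Restriction to the odd coordinates is a contraction from $J_s^{2n}$ to $\ell_s^n$. Thus
\begin{equation}\label{lp}
\text{the identities }\ell_r^n\to\ell_s^n\text{ factor uniformly through }X
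\end{equation}
for all $r,s$ as in the definition of a James exponent. Let $X$ have type $t>1$ and cotype $q<\infty$. The images in $X$ of the unit vectors are seminormalized, and their signed sums have norms between fixed multiples of $n^{1/s}$ and $n^{1/r}$. This forces $s\ge t$ and $r\le q$, so $t\le p\le q$.

Now let $r<p<s<\infty$, and scale $A_n$ and $B_n$ so that both sequences are bounded. For $a\in c_{00}$ put $Aa=(A_na)_n\in X_\U$. For $x=(x_n)\in X_\U$ let $Bx$ be the coordinatewise limit of $B_nx_n$ along $\U$. The initial segments of $Bx$ have $J_s$-norm at most $\sup_n\|B_n\|\,\|x\|$, and the basis of $J_s$ is boundedly complete. So $A:J_r\to X_\U$ and $B:X_\U\to J_s$ are bounded, and $BA$ is the formal identity. This proves d).

Finally, the basis of $J_s$ has no weakly convergent subsequence. So $J_r\to J_s$ is not weakly compact, and d) implies a).
\end{proof}

The exponents allow any two such spaces to be compared.

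\begin{cor}
Let $X$ and $Y$ be non-superreflexive spaces of nontrivial type, and let $\U$ be a free ultrafilter on $\N$. Then there is an operator from $X_\U$ to $Y_\U$ or from $Y_\U$ to $X_\U$ which is not weakly compact, except possibly when $X$ and $Y$ have the same unique James exponent.
\end{cor}

\begin{proof}
Outside the exceptional case we may assume, by symmetry, that $X$ and $Y$ have James exponents $p<q$. Choose $1\le r<p<s<q<s'<\infty$. The proof of c)$\Rightarrow$d) gives operators $J_r\to X_\U\to J_s\to Y_\U\to J_{s'}$ whose composition is the formal identity. This composition is not weakly compact, so neither is the part from $X_\U$ to $Y_\U$.
\end{proof}

Our next result does not involve type. It applies whenever $X^{**}/X$ is reflexive and nonzero, and so to all quasi-reflexive spaces of positive order.

\begin{thm}\label{complemented}
Let $X$ be nonreflexive and of finite degree. Then $X$ has a James exponent, and $X$ contains uniformly complemented $\ell_p^n$'s for some $p\in\{1,2,\infty\}$.
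\end{thm}

The first assertion follows from Theorems \ref{decomposition} and \ref{exponent} and Proposition \ref{operators}. The second follows from Theorem \ref{decomposition} and the next lemma, which adapts Tzafriri's use of Rademacher vectors \cite{T}.

\begin{lem}\label{tzafriri}
Suppose that for some ESA norm on $c_{00}(R)$ we have $Z_N\prec X$ with a constant independent of $N$. Then $X$ contains uniformly complemented $\ell_p^n$'s for some $p\in\{1,2,\infty\}$.
\end{lem}

\begin{proof}
By \cite{MP}, a space without finite cotype contains $\ell_\infty^n$'s uniformly, and these are automatically complemented. If this happens for $X$ we are done. If it happens for $X^*$, then $X^{**}$ contains uniformly complemented $\ell_1^n$'s, and so does $X$ by Lemma \ref{local}. We may therefore assume that $X$ and $X^*$ have cotype $q<\infty$.

Let $W_N=(R^N,|\cdot|)$. By Lemma \ref{second norm}b it is isometric to a $2$-complemented subspace of $Z_{2N}$. So $W_N\prec X$, and $W_N$ and $W_N^*$ have cotype $q$, with constants independent of $N$. By Lemma \ref{second norm}a, the norms of both spaces are unchanged when the nonzero coordinates are moved without changing their order. They do not increase when coordinates are replaced by zero.

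Let $N=2^n$. For $a\in\R^N$ and $\xi\in R$ write $a\otimes\xi=(a_j\xi)_{j=1}^N$, and similarly for functionals. Choose $\xi$ with $|\mathbf 1\otimes\xi|=1$. Let $g=(\varphi_1,\dots,\varphi_N)$ be a norming functional for this vector, and put $\varphi=\frac1N\sum_j\varphi_j$. Then $N\varphi(\xi)=1$. Also $\mathbf 1\otimes\varphi=\frac1N\,g\circ D_NS_N$ has norm at most $2$ by Lemma \ref{second norm}c.

Let $\mu$ be the uniform probability on $\{1,\dots,N\}$, and let $\sigma$ be a nonempty subset. There are $\lfloor1/\mu(\sigma)\rfloor$ disjoint sets $\sigma'$ of the same size as $\sigma$. The vectors $1_{\sigma'}\otimes\xi$ have the same norm as $1_\sigma\otimes\xi$, and all their signed sums have norm at most $2$. By cotype, $|1_\sigma\otimes\xi|\le C\mu(\sigma)^{1/q}$, with $C$ independent of $N$. Hence
$$|a\otimes\xi|\le2C\int_0^\infty\mu(|a|>t)^{1/q}\,dt\qquad\text{for all }a\in\R^N.$$
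Let $r_1,\dots,r_n\in\{-1,1\}^N$ be the Rademacher vectors. If $a=\sum_ic_ir_i$ with $\sum_ic_i^2=1$, then $\mu(|a|>t)\le2e^{-t^2/2}$. So $(r_i\otimes\xi)_{i=1}^n$ has an upper $\ell_2$ estimate with a constant independent of $n$. The same argument applies to $(r_i\otimes\varphi)_{i=1}^n$ in $W_N^*$. These two sequences are biorthogonal. Thus the identity of $\ell_2^n$ factors uniformly through $W_N$, and therefore through $X$.
\end{proof}

It is proved in \cite{OAI} that if $X$ has the approximation property and both $X$ and $X^*$ have finite cotype, then $X$ is $K$-convex, and so has nontrivial type. This gives the following extension, which covers all spaces with a basis.

\begin{cor}
A Banach space with the approximation property fails to be superreflexive if and only if it has a James exponent.
\end{cor}

\begin{proof}
A James exponent gives uniform factorizations of $J_1^n\to J_\infty^n$, so one direction is James' theorem. Suppose $X$ is not superreflexive. If $X$ or $X^*$ has no finite cotype, then as in Lemma \ref{tzafriri} the space $X$ contains uniformly complemented $\ell_\infty^n$'s or $\ell_1^n$'s. Since $J_\infty^n$ is $2$-isomorphic to $\ell_\infty^n$ and $J_1^n=\ell_1^n$, either $\infty$ or $1$ is a James exponent. Otherwise $X$ has nontrivial type by \cite{OAI}, and Theorem \ref{main} applies.
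\end{proof}

\begin{remark}
Theorem \ref{main} cannot be improved within the scale of James' spaces. For $1<p<\infty$ the space $J_p$ contains $\ell_\infty^n$'s uniformly \cite{BJL}, so $r=s$ is impossible in d).

Some hypothesis on $X$ is also necessary. Pisier \cite{P2} constructed an infinite dimensional space on which every projection of rank $n$ has norm at least $\delta\sqrt n$, for a fixed $\delta>0$. This space does not have nontrivial type by \cite{FT,P1}, so it is not superreflexive. It fails b) by Lemmas \ref{local} and \ref{tzafriri}. It has no James exponent, because (\ref{lp}) yields projections of rank $n$ and norm $O(n^{1/r-1/s})$. By Theorem \ref{complemented}, a nonreflexive space with this property must have infinite degree.
\end{remark}

In a non-superreflexive space of nontrivial type, our proof gives James systems with $\alpha_m\le Cm^{1/p}$ and $\beta_m\le m^{1-1/p+o(1)}$. By (\ref{product}), only the $o(1)$ is open to improvement.

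\begin{prob}\label{problem}
Let $X$ be non-superreflexive and of nontrivial type. Are there $p$ and $C$ such that $X$ has James systems of every length with $\alpha_m\le Cm^{1/p}$ and $\beta_m\le Cm^{1-1/p}$? Can the ESA decomposition in Theorem \ref{main}b be replaced by an ESA basis?
\end{prob}

\end{document}
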